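\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title{A parity count for extended visual cryptography schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an extended visual cryptography scheme every non-empty set of
transparencies shows an image of its own when it is stacked. Droste
constructed such schemes in 1996. In 2003 Klein and Wessler proved that
his $\frac12(3^n-1)$ subpixels for $n$ transparencies are necessary, and
they determined the trade-off between the contrasts of the images. In this
paper we obtain both bounds in a few lines, by counting the columns of odd
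weight in two matrices of the scheme.
\end{abstract}

\maketitle

\section{Introduction}

In visual cryptography each member of a set $P=\{1,\dots,n\}$ of
participants holds a transparency, and decoding means laying transparencies
on top of each other. Every pixel is split into $m$ black or white
subpixels, and it looks darker the more of them are black in the stack. One
wants $m$ to be small and the difference between dark and light pixels to
be large.

Naor and Shamir \cite{NS} introduced this model. For a single image that
only the full stack reveals, they built a scheme with $2^{n-1}$ subpixels
from the vectors of even and of odd weight, and they proved it optimal by
means of approximate inclusion--exclusion \cite{LN}. For schemes given by
basis matrices, a proof of their bound by linear algebra can be found in
\cite{HC}. Droste \cite{Droste} showed that all $2^n-1$ stacks can carry
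independent images, using $\frac12(3^n-1)$ subpixels. Grey and coloured
variants of his construction are studied in \cite{Wang}.

The main theorem of Klein and Wessler \cite[Theorem 3.3]{KW} says that
Droste's number of subpixels cannot be lowered. Its weighted form gives the
exact trade-off between the contrasts \cite[Theorem 3.4]{KW}. Their proof,
the only earlier one known to us, inverts a matrix of order $2^n-1$ by
induction and derives $2^n-1$ linear inequalities for the grey levels. It
then argues that all of these are tight at an optimum, verifies an explicit
solution of the resulting equations, and shows that this solution is unique.

Our proof needs none of these steps. By the binomial theorem, the grey
levels of the stacks determine how many subpixels are black on an odd
number of transparencies. Comparing this number for two choices of the
colours gives the bound at once. Both ingredients have a history. The
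identity is the familiar polynomial expansion of the parity function,
written in terms of OR, and the idea of colouring the images according to
the parity of the size of the stack is the first step of the proof in
\cite{KW}. Our contribution is the observation that these two suffice.

We first fix the notation and verify Droste's construction, which is needed
only to see that the bounds are attained. Then we prove the lower bound and
the trade-off. No result from the literature is assumed.

\section{Preliminaries}

Let $\fS$ be the family of all non-empty subsets of $P$. Each $T\in\fS$ has
an image $I_T$. A pixel is encoded by an $n\times m$ Boolean matrix $B$,
whose $i$-th row lists the subpixels on transparency $i$, with $1$ for
black. We write $r_T(B)$ for the Hamming weight of the OR of the rows in
$T$, that is, for the number of black subpixels in the stack $T$. The
following is the definition used in \cite{KW}.

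\begin{definition}\label{def}
An extended visual cryptography scheme consists of integers $h_T>l_T$ for
$T\in\fS$ and of non-empty multi-sets $C^{\fT}$ of $n\times m$ Boolean
matrices for $\fT\subseteq\fS$, subject to two conditions.
\begin{enumerate}
\item If $B\in C^{\fT}$, then $r_T(B)=h_T$ for $T\in\fT$ and $r_T(B)=l_T$
  for $T\in\fS\setminus\fT$.
\item If $U\in\fS$, and $\fT$ and $\fT'$ contain the same subsets of $U$,
  then $C^{\fT}$ and $C^{\fT'}$ give the same multi-set when restricted to
  the rows in $U$.
\end{enumerate}
We put $\delta_T=h_T-l_T$. The number $m$ is the pixel expansion, and
$\alpha_T=\delta_T/m$ is the contrast of $I_T$.
\end{definition}

A pixel that is black precisely in the images $I_T$ with $T\in\fT$ is
encoded by a random member of $C^{\fT}$. Thus (1) makes the images visible
and (2) keeps them secret.

Here is the construction of \cite{Droste}, with its blocks repeated to
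allow different contrasts. The blocks come from the scheme of \cite{NS}.

\begin{construction}\label{droste}
Let positive integers $\delta_T$ and an integer
$m\ge\sum_{T\in\fS}2^{|T|-1}\delta_T$ be given. For $T\in\fS$ consider the
Boolean columns that are $1$ in all rows outside $T$. Those with an even
number of ones in $T$ form the white block of $T$, and the others form its
black block. Each block has $2^{|T|-1}$ columns.

For $\fT\subseteq\fS$ concatenate $\delta_T$ copies of the black block of
each $T\in\fT$ and $\delta_T$ copies of the white block of each
$T\in\fS\setminus\fT$, and fill up to $m$ columns with all-one columns. Let
$C^{\fT}$ consist of the $m!$ column permutations of this matrix.
\end{construction}

To check the definition, fix $U\in\fS$. If $T\not\subseteq U$, flipping one
fixed row in $T\setminus U$ matches the columns of the two blocks of $T$.
Hence these blocks agree on the rows in $U$ up to the order of the columns,
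which proves (2). In particular they have the same value of $r_U$. So do
the two blocks of any $T\subsetneq U$, since both have an all-one row in
$U$. Finally, $r_U$ is $2^{|U|-1}$ for the black block of $U$ and
$2^{|U|-1}-1$ for its white block. Thus (1) holds with $h_U-l_U=\delta_U$.

\section{Pixel Expansion and Contrast by Counting Odd Columns}

Let $\odd(B)$ be the number of columns of $B$ with an odd number of ones.
For two rows we have
$\odd(B)=2r_{\{1,2\}}(B)-r_{\{1\}}(B)-r_{\{2\}}(B)$. The general formula is
as follows.

\begin{lemma}\label{parity}
Every Boolean matrix $B$ with $n$ rows satisfies
\[
  \odd(B)=\sum_{T\in\fS}(-1)^{n-|T|}\,2^{|T|-1}\,r_T(B).
\]
\end{lemma}

\begin{proof}
Consider one column, and let $Z\subseteq P$ be the set of its zeros. The
column is counted by $r_T(B)$ if and only if $T\not\subseteq Z$. Since
$\sum_{T\subseteq X}(-2)^{|T|}=(1-2)^{|X|}$ for every finite set $X$, its
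contribution to the right-hand side is
\[
  \frac{(-1)^n}{2}
  \Bigl(\sum_{T\subseteq P}(-2)^{|T|}-\sum_{T\subseteq Z}(-2)^{|T|}\Bigr)
  =\frac{1-(-1)^{n-|Z|}}{2}.
\]
This is $1$ if the number $n-|Z|$ of ones is odd, and $0$ otherwise.
\end{proof}

We can now prove the theorem of Klein and Wessler, in the weighted form
that they establish.

\begin{theorem}\label{main}
Every extended visual cryptography scheme with $n$ transparencies satisfies
\begin{equation}\label{bound}
  m\;\ge\;h_P\;\ge\;\sum_{T\in\fS}2^{|T|-1}\delta_T\;\ge\;\frac12(3^n-1).
\end{equation}
In particular, Construction \ref{droste} with all $\delta_T=1$ and
$m=\frac12(3^n-1)$ has the least possible pixel expansion.
\end{theorem}

\begin{proof}
Let $\fT=\{T\in\fS : n-|T| \text{ is even}\}$, and pick $B\in C^{\fT}$ and
$B'\in C^{\fS\setminus\fT}$. By the first condition of Definition
\ref{def},
\[
  (-1)^{n-|T|}\bigl(r_T(B)-r_T(B')\bigr)=\delta_T
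  \qquad\text{for all } T\in\fS .
\]
A column with an odd number of ones is non-zero, and $P\in\fT$. Hence Lemma
\ref{parity} gives
\[
  \sum_{T\in\fS}2^{|T|-1}\delta_T
  =\odd(B)-\odd(B')\le\odd(B)\le r_P(B)=h_P\le m .
\]
Finally, $\delta_T\ge1$ and
$\sum_{T\in\fS}2^{|T|-1}=\frac12\bigl((1+2)^n-1\bigr)$.
\end{proof}

The trade-off between the contrasts is the same inequality, divided by $m$.

\begin{theorem}\label{contrast}
The contrasts of an extended visual cryptography scheme satisfy
\begin{equation}\label{trade}
  \sum_{T\in\fS}2^{|T|-1}\alpha_T\le1 .
\end{equation}
Conversely, if real numbers $\alpha'_T\ge0$ satisfy \eqref{trade} and
$\varepsilon>0$, then some scheme has $|\alpha_T-\alpha'_T|<\varepsilon$
for all $T\in\fS$.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{bound}. For the second, take a positive
integer $M$ and put $\delta_T=\lfloor M\alpha'_T\rfloor+1$ and
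$m=M+\frac12(3^n-1)$. Then $\sum_{T\in\fS}2^{|T|-1}\delta_T\le m$, so
Construction \ref{droste} applies. Its contrasts $\delta_T/m$ tend to
$\alpha'_T$ as $M\to\infty$.
\end{proof}

\section{Conclusions and remarks}

By Theorem \ref{main} and Construction \ref{droste}, a scheme with pixel
expansion $m$ and positive integer differences $\delta_T$ exists if and
only if $m\ge\sum_{T\in\fS}2^{|T|-1}\delta_T$. The lower bound uses only
two matrices of the scheme, and it does not use the security condition. We
end with three remarks.

\begin{enumerate}
\item Droste's original definition asks only for $r_T(B)\ge h_T$ at black
  pixels and $r_T(B)\le l_T$ at white pixels. The first display in the
  proof of Theorem \ref{main} then holds with $\ge$, and we still get
  $\sum_{T\in\fS}2^{|T|-1}\delta_T\le\odd(B)-\odd(B')\le m$. So the bound
  on the pixel expansion and Theorem \ref{contrast} hold in this wider
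  model too.

\item The proof shows that $h_P-\sum_{T\in\fS}2^{|T|-1}\delta_T$ is the
  number of non-zero columns of even weight in $B$ plus the number of
  columns of odd weight in $B'$. Each of the $2^n-1$ inequalities in
  \cite{KW} says that one such column pattern occurs a non-negative number
  of times. The bound on $h_P$ is therefore their sum, which explains why
  the system does not have to be solved.

\item If only some of the stacks carry an image, Droste's construction need
  not be optimal; see \cite[Section 4]{KW}. Lemma \ref{parity} then
  involves grey levels that the scheme does not prescribe. We have not
  treated this separate problem, whose general case is left open in
  \cite{KW}.
\end{enumerate}

\end{document}
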